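# Invariable generation of simple groups of Lie type by two elements of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolfi, Guralnick, Herzog and Praeger asked which finite simple groups are invariably generated by two elements of prime order, or of prime-power order. We answer both questions for all but finitely many groups of Lie type. A sufficiently large simple group of Lie type is invariably generated by two elements of prime order unless it is one of the groups $\mathrm{Sp}_{2m}(2)$ recently found by Guralnick, Shareshian and Woodroofe. For those groups, an element of prime order and an element of order 4 suffice.

## 1. Introduction

Elements $x_1,\dots,x_k$ *invariably generate* a group if they generate it even after each is replaced by an arbitrary conjugate. Dolfi, Guralnick, Herzog and Praeger [DGHP, §6] asked which finite simple groups are invariably generated by two elements of prime, or prime-power, order. They conjectured that prime orders suffice for all but finitely many groups of Lie type. These are Conditions (5) and (4) of Shareshian and Woodroofe [SW], who related the alternating case to divisibility of binomial coefficients.

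The best previous results are as follows.

* Every finite simple group is invariably generated by two elements of unrestricted order [GM1, KLS].
* $A_n$ is invariably generated by two elements of prime order for almost all $n$ [Te], but not for $n=2^a\ge8$ [SW]. Prime-power orders suffice for $5\le n\le10^{15}$ [GSW1].
* The sporadic groups are settled in [GSW2]. That paper also shows that, with four exceptions, a simple group of Lie type in characteristic $p$ is invariably generated by an element of prime order together with a whole Sylow $p$-subgroup.
* Guralnick, Shareshian and Woodroofe [GSW3] recently disproved the conjecture. They showed that it fails for $\mathrm{Sp}_{2m}(2)$ when $m=45$ or $m$ lies in
$$\mathcal E=\{t^k,\ 2t^k,\ 3t^k,\ 6t^k : t\text{ prime},\ k\ge1\}.$$

In [GSW2, GSW3] those authors announce forthcoming positive results for "most" groups of Lie type. To our knowledge no precise statement or proof has appeared. We prove that their counterexamples are the only ones, up to finitely many.

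**Theorem A.** *There is an absolute constant $N$ such that the following holds for every finite simple group $S$ of Lie type with $|S|>N$. The group $S$ is invariably generated by two elements of prime order if and only if $S$ is not $\mathrm{Sp}_{2m}(2)$ with $m\in\mathcal E$. When such elements $x,y$ exist, they can be chosen so that $\langle x^\alpha,y^\beta\rangle=S$ for all $\alpha,\beta\in\mathrm{Aut}(S)$.*

**Theorem B.** *Every finite simple group of Lie type of order greater than $N$ is invariably generated by an element of prime order together with an element whose order is a prime or $4$. It is also invariably generated by three elements of prime order.*

The "only if" part of Theorem A is due to [GSW3]. The "if" part and Theorem B are new. The constant $N$ is effective, but we have not computed it. It cannot be dropped: $\Omega_8^+(2)$ is not invariably generated by two elements of prime-power order [GSW3].

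We do not settle the binomial coefficient question of [SW]. We do show that the alternating exceptions for prime orders are far more numerous than the powers of 2.

**Theorem C.** *If $n\ge5$ and the prime divisors of $n$ form an initial segment of the primes, then $A_n$ is not invariably generated by two elements of prime order. There are at least $2^{(1-o(1))\log X/\log\log X}$ such $n\le X$.*

**Method.** The use of pairs of primitive prime divisors goes back to earlier work, including [DGHP, GM1, KLS]. To work with elements of prime order we need the primes themselves to be large, uniformly in the rank and the field. A theorem of Stewart provides this.

The hardest groups are $\mathrm{Sp}_{2m}(2)$ and $\mathrm{Sp}_{2m}(4)$ (§5). There our elements may have irreducible constituents of dimension only about $\sqrt m$, so the usual classification of overgroups does not apply. Instead we control eigenvalue multiplicities, and we select one conjugacy class by a counting argument. The proofs of Theorems A and B depend on the classification of finite simple groups.

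## 2. Tools

In §§2–7, $S$ is a simple group of Lie type over $\mathbb F_q$, where $q=p^f$, and $|S|$ is sufficiently large. For Suzuki and Ree groups, $f$ is odd.

### Large primes

Let $P(a)$ be the largest prime factor of $a$, and let $\Phi_k$ be the $k$th cyclotomic polynomial. Stewart [Stw, Theorem 1] proved that
$$P(\Phi_k(p))>k\exp\!\Big(\frac{\log k}{104\log\log k}\Big)\qquad(k>k_0).\tag{1}$$
His threshold $k_0$ depends only on the number of prime factors of the base, so it is the same for all primes $p$.

Also $P(F(a))\to\infty$ effectively as $a\to\infty$, for any fixed $F\in\mathbb Z[X]$ with at least two distinct roots [ShT]. Together these facts give $P(\Phi_k(p))/k\to\infty$ as $p^k\to\infty$ with $k\ge3$. Put
$$r_e=P(\Phi_{ef}(p)).$$
Whenever we use $r_e$, we have $ef\ge3$ and $q^e\to\infty$ with $|S|$. So we may assume that $r_e/(ef)$ exceeds any given absolute constant. In particular, modulo $r_e$, the order of $p$ is $ef$ and the order of $q$ is $e$.

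### Overgroups

**Theorem 2.1** ([GPPS]; see [GM2, Theorem 2.2]). *Let $V$ have dimension $n>2$ over $\mathbb F_u$, where $u=p^a$. Let $G\le \mathrm{GL}(V)$ be irreducible and contain an element of prime order $r$. Suppose that $p$ has order $ae$ modulo $r$, where $e>n/2$ and $r>2e+1$. Then one of the following holds.*

*(i) $G$ has a normal subgroup $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$.*

*(ii) $G$ normalizes a field $K\subset\mathrm{End}(V)$ of prime degree $b$ over $\mathbb F_u$, with $b\mid\gcd(n,e)$.*

*(iii) $G$ has an absolutely irreducible normal subgroup $H_0$ from this table, up to centre.*

| $(n,e)$ | $H_0$ |
|---|---|
| $(4,4)$ | ${}^2B_2(u)$, with $p=2$ |
| $(6,6)$ | $G_2(u)$, with $p=2$ |
| $(7,6)$ | $G_2(u)$, ${}^2G_2(u)$, $\mathrm{PSU}_3(u)$ |
| $(8,6)$ | $\mathrm{PSU}_3(u)$, $\mathrm{SL}_2(u^3)$, $\mathrm{Spin}_7(u)$ |
| $(9,6)$ | $\mathrm{SL}_3(u^2)$ |

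The subfield case in [GM2] is absent because $r\nmid(u-1)|\mathrm{GL}_n(p^{a'})|$ for $a'\le a/2$.

The only proper inclusions among the groups in (i) are inclusions in $\mathrm{SL}(V)$, and $\Omega(V)<\mathrm{Sp}(V)$ for $p=2$. In (iii), the prime divisors of $|\mathrm{Out}(H_0)|$ are at most $\max(3,a)$. So an element of $G$ of larger prime order lies in $H_0$, unless that prime divides the number of scalars in $G$.

### Extension fields

**Lemma 2.2.** *Let $V=\mathbb F_q^n$, and let $K\subset\mathrm{End}(V)$ be a field of prime degree $b$ over $\mathbb F_q$.*

*(a) If $g$ normalizes but does not centralize $K$, then $b$ divides the order of $g$, and $\dim C_V(g)\le n/b$. Equality holds if $g^b=1$.*

*(b) Suppose $g$ centralizes $K$. Let $\mu$ and $\mu_K$ give its eigenvalue multiplicities as an $\mathbb F_q$-linear and a $K$-linear map. Then*
$$\mu_K(\lambda^{q^b})=\mu_K(\lambda),\qquad \mu(\lambda)=\sum_{i=0}^{b-1}\mu_K(\lambda^{q^i}).$$

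*(c) Suppose an irreducible group $G$ centralizes $K$ and preserves a nondegenerate symmetric or alternating form $B$. Then the adjoint map $*$ of $B$ preserves $K$, and there are two cases.*

* *Bilinear case: $*$ is trivial on $K$. Then $\mu_K(\lambda^{-1})=\mu_K(\lambda)$ for every $g\in G$.*
* *Unitary case: $*$ is nontrivial on $K$, so $b=2$. Then $\mu_K(\lambda^{-q})=\mu_K(\lambda)$ for every $g\in G$.*

*(d) In (c), let $b=2$. Suppose $g\in G$ has odd prime order $r\ne p$ and exactly one nontrivial irreducible constituent over $K$, of dimension $k$. Then $k$ is even in the bilinear case and odd in the unitary case.*

*Proof.* Part (a) is Galois descent. Part (b) holds because $V\otimes\overline{\mathbb F}_q$ is the sum of the Galois twists of the $K$-module.

For (c), $\mathrm{End}_G(V)$ is a finite field stable under $*$, so its subfield $K$ is stable too. Write $B=\mathrm{Tr}_{K/\mathbb F_q}B'$ with $B'$ being $K$-linear in the first variable. Then $B'$ is nondegenerate and $G$-invariant, and $B'(v,\kappa w)=\kappa^*B'(v,w)$. This gives both symmetries.

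In (d), $k$ is the order of $q^2$ modulo $r$. In the bilinear case $-1\in\langle q^2\rangle$, so $k$ is even. In the unitary case $-q\equiv q^{2i}$ for some $i$, and squaring gives $k\mid 2i-1$. ∎

A transvection in dimension $n\ge4$ normalizes no such $K$. This follows from (a), since its fixed hyperplane is not a $K$-subspace.

## 3. Classical groups, except symplectic groups in characteristic 2

Except for $\mathrm{PSL}_2(q)$, we work in the quasisimple matrix group on its natural module $V$. We specify two noncentral classes of elements of prime order, take arbitrary members $x,y$, and show that $G=\langle x,y\rangle$ is the whole group. The labels (i)–(iii) refer to Theorem 2.1.

### Linear groups

For $\mathrm{PSL}_2(q)$ we use Dickson's list of subgroups. If $f=1$, let $x$ have order $p$. Its only maximal overgroup has order $p(p-1)/2$, so take $y$ of prime order dividing $(p+1)/2$.

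If $f\ge2$, let $x$ have order $r_2$. Its only maximal overgroup is dihedral of order $2(q+1)/\gcd(2,q-1)$. Take $y$ of order $p$ if $p$ is odd, and of prime order dividing $q-1$ if $p=2$.

For $\mathrm{SL}_3(p)$, let $x$ have order $r_3$ and let $y$ be an involution. Then $G$ is irreducible. Case (ii) would force $|G|$ to divide the odd number $3(p^2+p+1)$. So (i) holds, and $G=\mathrm{SL}_3(p)$ because $r_3\nmid|\mathrm O_3(p)|$.

For the remaining $\mathrm{SL}_n(q)$, let $x,y$ have orders $r_n,r_{n-1}$. Then $G$ is irreducible, and we apply Theorem 2.1 with $e=n-1$. Case (ii) is impossible. Case (iii) requires $n=7$, but then $r_7\nmid|H_0|$.

For $e>n/2$, the order formulas show that $r_e$ divides the order of a symplectic or orthogonal similarity group on $V$ only if $e$ is even. It divides the order of a unitary similarity group only if $e$ is odd. Both parities occur, so $G=\mathrm{SL}_n(q)$.

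### Unitary groups

Here $u=q^2$. We always use an odd $e$, so (iii) does not arise.

* For $n=3$, let $x$ have order $r_6$ and let $y$ be an involution. Argue as for $\mathrm{SL}_3(p)$.
* For odd $n\ge5$, let $x,y$ have orders $r_{2n},r_{2n-4}$. Then $x$ is irreducible, and $e=n-2$ is coprime to $n$.
* For even $n\ge4$, let $x$ have order $r_{2n-2}$. Its only nonzero proper invariant subspaces are a line and its orthogonal complement. Take $y$ of order $r_n$ in the Levi subgroup $\mathrm{GL}_{n/2}(q^2)$ of $\mathrm{GU}_n(q)$. It has determinant 1 and no invariant line. So $G$ is irreducible, and $e=n-1$ is coprime to $n$.

In each case (i) holds, and $G=\mathrm{SU}_n(q)$.

### $\mathrm{Sp}_{2m}(q)$ with $q$ odd and $m\ge2$

Let $x$ have order $r_{2m}$, so that it is irreducible, and let $y$ be a transvection. The transvection excludes (ii), and (iii) requires $p=2$. So $G=\mathrm{Sp}_{2m}(q)$.

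### $\Omega^-_{2m}(q)$ with $m\ge4$

Let $x,y$ have orders $r_{2m},r_{2m-2}$. Then $G$ is irreducible. Take $e=2m-2$. Case (iii) requires $m=4$, but then $r_8\nmid|H_0|$.

In (ii) we have $b=2$, so $G$ centralizes $K$. By Lemma 2.2(d), $m$ and $m-1$ have the same parity, which is absurd. So (i) holds.

### $\Omega^+_{2m}(q)$ with $m\ge4$

Let $x$ have order $r_{2m-2}$. Its invariant subspaces have dimension or codimension at most 2.

Put $k=m/2$ if $m\equiv2\pmod4$, and $k=m$ otherwise. Then $k\ge3$. Choose $y$ of order $r_k$ with $2m$ distinct eigenvalues, all different from 1. Since $r_k>4k$, such an element exists in the Levi subgroup $\mathrm{GL}_m(q)$ if $k$ is odd, and in $\Omega_m^-(q)\times\Omega^-_m(q)$ if $4\mid m$. Its invariant subspaces have dimension divisible by $k$, so $G$ is irreducible. Take $e=2m-2$.

In (ii) we have $b=2$, and $G$ centralizes $K$. We claim that $\mu_K(\lambda^q)=\mu_K(\lambda)$ for $y$.

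* If $k$ is odd, this holds because $q\in\langle q^2\rangle$ modulo $r_k$.
* If $4\mid m$, then Lemma 2.2(d), applied to $x$, puts us in the unitary case. The claim follows because $-1\equiv q^{m/2}\in\langle q^2\rangle$.

Hence $\mu=2\mu_K$, contrary to the choice of $y$.

In (iii) we have $m=4$ and $y\in H_0$. Only $H_0=\mathrm{Spin}_7(q)$ has order divisible by $r_4$. A Sylow $r_4$-subgroup of it lies in $\mathrm{Spin}_5(q)$, on which the spin module has two isomorphic 4-dimensional composition factors. So $y$ would again have repeated eigenvalues. Thus (i) holds.

### $\Omega_{2m+1}(q)$ with $q$ odd and $m\ge4$

Let $x$ have order $r_{2m}$. Its only nonzero proper invariant subspaces are the line $C_V(x)$ and its orthogonal complement, which has minus type.

Let $y$ have order $r_m$ and act without nonzero fixed vectors on a hyperplane of plus type. Such an element exists in $\mathrm{GL}_m(q)$. Its only invariant line is $C_V(y)$. The two complements have different types, so $G$ is irreducible. With $e=2m$, only (i) is possible.

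### $\Omega_7(q)$ with $q$ odd

If $q-1$ has a prime divisor $s\ge5$, put $\epsilon=+$ and let $x$ have order $r_6$.

Otherwise $q$ is prime: for $f\ge3$ the prime $r_1$ divides $q-1$, and for $f=2$ the prime $P(p^2-1)$ is large. Since $P(q^2-1)$ is large, $q+1$ has a prime divisor $s\ge5$. Put $\epsilon=-$ and let $x$ have order $r_3$.

In both cases $[V,x]$ is a hyperplane of type $-\epsilon$. Let $y$ have order $s$ and act with the same eigenvalues $\lambda^{\pm1}$ on each of three orthogonal planes of type $\epsilon$. Then $[V,y]$ has type $\epsilon$, so $C_V(x)\ne C_V(y)$.

Suppose $G$ is reducible. Then it fixes a subspace $W$ with $1\le\dim W\le3$. Being $x$-invariant, $W$ is either $C_V(x)$ or, when $\epsilon=-$, a totally singular 3-space. The first is impossible, because $y$ acts trivially on any invariant nonsingular line. The second is impossible, because for $\epsilon=-$ every $y$-invariant subspace of odd dimension contains the nonsingular line $C_V(y)$.

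By [BHR, Tables 8.39, 8.40], an irreducible maximal subgroup of $\Omega_7(q)$ has bounded order, is a subfield subgroup, or is $G_2(q)$. The order of $x$ excludes the first kind. It also excludes the second when $\epsilon=+$, and when $\epsilon=-$ there are no proper subfields.

A semisimple element of $G_2(q)$ has eigenvalues $1,\alpha^{\pm1},\beta^{\pm1},\gamma^{\pm1}$ with $\alpha\beta\gamma=1$. For $y$ this would give $\lambda^3=1$, which is false. So $G=\Omega_7(q)$.

## 4. Symplectic groups in characteristic 2

In §§4–6, $q$ is even and $S=\mathrm{Sp}_{2m}(q)$ with $m\ge2$, preserving the form $B$ on $V$. The importance of quadratic forms for this problem is shown in [GSW3].

By a *quadratic form* we mean one with polarization $B$. Given one such form $Q$, the others are $Q_v=Q+B(v,\cdot)^2$ for $v\in V$. If $g$ fixes $Q$, then it fixes $Q_v$ exactly when $v\in C_V(g)$.

Call $g$ *free* if it has odd prime order and $C_V(g)=0$. The number of quadratic forms is a power of 2, so a free element fixes one, and hence exactly one. The type of that form is the *sign* of $g$.

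Let $r$ be an odd prime and let $e$ be the order of $q$ modulo $r$. Put $\delta(r)=e/2$ if $e$ is even, and $\delta(r)=e$ if $e$ is odd. With $\delta=\delta(r)$, the subgroup $\langle q,-1\rangle$ of $(\mathbb Z/r)^\times$ has order $2\delta$. So it has $(r-1)/(2\delta)$ orbits on the primitive $r$th roots of unity.

For an orbit $\Lambda$ and $\lambda\in\Lambda$, take an element of $\mathrm{SL}_2(q^\delta)$ with eigenvalues $\lambda^{\pm1}$, and view it in $\mathrm{Sp}_{2\delta}(q)$. We call this the *block* $\Lambda$. Its eigenvalues are the members of $\Lambda$, each occurring once.

If $e$ is even, the block has sign minus, since $r\nmid|\mathrm O^+_{2\delta}(q)|$. If $e$ is odd, it preserves two complementary totally singular subspaces and has sign plus. Therefore, when $\delta\mid m$:

$$\text{an orthogonal sum of } m/\delta \text{ blocks has sign minus}\iff e\text{ is even and }m/\delta\text{ is odd}.\tag{2}$$

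**Lemma 4.1.** *Let $x,y$ be free elements of opposite signs with $G=\langle x,y\rangle$ irreducible. Suppose that for each prime $b\mid m$, one of $x,y$ has a simple eigenvalue and has order $r$ with $b\nmid\delta(r)$. Then $G$ fixes no quadratic form, is primitive on $V$, and normalizes no extension field of prime degree.*

*Proof.* The first claim holds because the signs differ.

Suppose $G$ permutes the summands of a direct sum decomposition of $V$. If an element $g$ of prime order $r$ moves a summand containing $v\ne0$, then $v+gv+\dots+g^{r-1}v$ is a nonzero fixed vector. So $x$ and $y$ fix every summand, and there is only one.

Suppose $G$ normalizes $K$ of prime degree $b$. By Lemma 2.2(a), $G$ centralizes $K$. In the unitary case choose $\kappa\in K$ with $\kappa+\kappa^*=1$. Then $v\mapsto B(\kappa v,v)$ is a $G$-invariant quadratic form, a contradiction.

In the bilinear case $\mathrm{Tr}(\kappa^2B'(v,v))=0$ for all $\kappa\in K$. So $B'$ is alternating, and $b\mid m$. Take the element given by the hypothesis. Modulo its order, $\langle q^b,-1\rangle=\langle q,-1\rangle$. Lemma 2.2 then gives $\mu=b\mu_K$, so no eigenvalue is simple. ∎

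**Proposition 4.2.** *If $q\ge8$, or if $q=4$ and $m$ is even, then $S$ is invariably generated by two elements of prime order.*

*Proof.* Let $x$ have order $r_{2m}$. It is irreducible and has sign minus. Choose a prime $s\ge5$ as follows:

* $s=r_2$ if $m=2$, and $s=r_1$ if $m=3$ (here $q$ is large);
* $s=5$ if $q=4$;
* otherwise, $s\mid q-1$. Such a prime exists because $q-1\equiv7\pmod 8$ is not a power of 3.

Then $\delta(s)=1$. Let $y$ have order $s$, with one block $\{\lambda^{\pm1}\}$ and $m-1$ blocks $\{\lambda^{\pm2}\}$. It has a simple eigenvalue, and it has sign plus by (2).

By Lemma 4.1 and Theorem 2.1, either $\langle x,y\rangle=S$ or $y\in H_0$ as in (iii). For $m=2$ the latter fails because $r_2\nmid|{}^2B_2(q)|$. For $m=3$, the relation $\alpha\beta\gamma=1$ in $G_2(q)$ would give $\pm1\pm2\pm2\equiv0\pmod s$, whereas $s>5$. ∎

## 5. The groups $\mathrm{Sp}_{2m}(2)$ and $\mathrm{Sp}_{2m}(4)$

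**Proposition 5.1.** *Let $m$ be large. Suppose that $q=2$ and $m\notin\mathcal E$, or that $q=4$ and $m$ is odd. Then $\mathrm{Sp}_{2m}(q)$ is invariably generated by two elements of prime order.*

We first bound what cross-characteristic subgroups can contain. Call $g\in\mathrm{GL}_n(\overline{\mathbb F}_2)$ *bad* if it lies in a finite almost simple subgroup whose socle is irreducible and of Lie type in odd characteristic.

**Lemma 5.2.** *There is an absolute constant $C$ such that, for $n\ge2$, a bad element of prime order has order at most $Cn$, and the bad elements have at most $\exp(C\log^2n)$ different characteristic polynomials.*

*Proof.* Let the socle $H$ be defined over $\mathbb F_u$, with ambient algebraic group of rank $l$. The Landazuri–Seitz bounds [LaS] give $u^l=O(n)$.

A prime dividing $|H|$ divides $u$ or some $\Phi_i(u)$ with $\varphi(i)\le l$. Since $u\ge3$,
$$\Phi_i(u)\le u^{\varphi(i)}\prod_{j\ge1}(1-u^{-j})^{-1}\le 2u^l.$$
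Primes dividing $|\mathrm{Out}(H)|$ are also at most $2u^l$. This proves the first claim.

There are $O(n\log n)$ possibilities for $H$, and $|\mathrm{Aut}(H)|\le u^{O(l^2)}\le\exp(O(\log^2n))$. The characteristic polynomial of a bad element is determined by $H$, an element $g\in\mathrm{Aut}(H)$, and an irreducible representation of $\langle H,g\rangle$. For each $H$ there are at most $|\mathrm{Aut}(H)|^2$ such choices. ∎

*Proof of Proposition 5.1.*

**Step 1: the element $y$.** If $q=4$, put $c=1$. If $q=2$, then $m\notin\mathcal E$ means that at least two of the prime powers in the factorization of $m$ exceed 3. Let $c$ be the smallest one exceeding 3. In both cases put $d=m/c$, so that
$$\gcd(c,d)=1,\qquad d\ge\sqrt m .$$

There is a prime $s>2c+1$ with $\delta(s)=c$:

* If $q=4$, take $s=5$.
* If $q=2$ and $c$ is odd, Zsigmondy's theorem gives primes modulo which 2 has order $c$ and $2c$ respectively. They are distinct and both are $1$ modulo $2c$. Take the larger.
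* If $c\ge4$ is a power of 2, take a prime $s\mid2^c+1$. Then 2 has order $2c$ modulo $s$, so $s\equiv1\pmod8$. Thus 2 is a square modulo $s$, and $4c\mid s-1$.

So at least two different blocks of order $s$ exist. Let $y$ be the sum of one copy of the first and $d-1$ copies of the second. Then $y$ has a simple eigenvalue.

**Step 2: the order of $x$.** Put $e=d$ if $y$ has sign minus, and $e=2d$ if $y$ has sign plus. Let $r=r_e$, and let $e'\in\{c,2c\}$ be the order of $q$ modulo $s$.

If $y$ has sign minus, then (2) shows that $e'=2c$ and $d$ is odd. If $y$ has sign plus, then $c$ is odd, since an even $c$ would make $e'$ even and $d$ odd. In both cases:

* $\delta(r)=d$;
* every sum of $c$ blocks of order $r$ has sign opposite to that of $y$;
* $\mathrm{lcm}(e,e')=2m$.

By (1), and since $d\ge\sqrt m$, the number $T=(r-1)/(2d)$ of different blocks of order $r$ satisfies $T\ge(\log m)^5$.

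**Step 3: the class of $x$.** We choose a sum $x$ of $c$ blocks of order $r$ such that exactly one block has multiplicity 1, and $x$ is not bad.

If $c\le(\log m)^4$, use multiplicities $1$ and $c-1$, noting that $c\neq2$. Here $r>2dT\ge2m\log m$, so $x$ is not bad by Lemma 5.2.

If $c>(\log m)^4$, put $L=\lfloor(\log m)^3\rfloor$ and fix different blocks $\Lambda_0,\dots,\Lambda_{L+1}$. Give $\Lambda_0$ multiplicity 1. Give each of $\Lambda_1,\dots,\Lambda_L$ multiplicity 0 or 2. Give $\Lambda_{L+1}$ the remaining multiplicity, which is at least $c-1-2L\ge2$. This produces $2^L$ different characteristic polynomials. By Lemma 5.2, one of them belongs to no bad element, and we use that one.

**Step 4: reduction to almost simple groups.** Replace $x,y$ by arbitrary conjugates, and suppose that $G=\langle x,y\rangle$ lies in a maximal subgroup $M$ of $S$.

The dimension of a $G$-invariant subspace is divisible by both $e$ and $e'$, so $G$ is irreducible. Lemma 4.1 applies, because $\gcd(c,d)=1$. If $q=4$, the eigenvalues $\lambda,\lambda^2$ of $y$ have different multiplicities, so $G$ lies in no subfield subgroup.

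For $q$ even and $m$ large, the geometric maximal subgroups of $S$ are the reducible, imprimitive, field extension, subfield and orthogonal ones [KL, Table 3.5.C]. All are excluded. By Aschbacher's theorem [KL, Theorem 1.2.1], $M$ is almost simple with absolutely irreducible socle $H$.

The group $H$ fixes no quadratic form, since such a form would be unique and hence fixed by $M$. Invariance is a system of linear equations in the coefficients of the form. So $H$ also fixes no quadratic form on $\overline V=V\otimes\overline{\mathbb F}_2$.

Since $r$ is large, $H$ has large order and is not sporadic. By Step 3 it is not of Lie type in odd characteristic.

**Step 5: alternating socle.** Here $x\in H$, and $x$ is conjugate in $H$ to $x^{i^2}$ for every $i$ prime to $r$. So the number of simple eigenvalues of $x$ is a multiple of $(r-1)/2=dT$. But that number is $2d$, and $T>2$.

**Step 6: socle of Lie type over $\mathbb F_{2^h}$.** By Steinberg's theorems [Stb], which include the Suzuki and Ree groups,
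$$\overline V\cong\bigotimes_{i=0}^{h-1}L(\lambda_i)^{(2^i)}$$
with uniquely determined 2-restricted weights $\lambda_i$. (For Suzuki and Ree groups these are supported on the short simple roots.) By uniqueness, each factor is self-dual.

In characteristic 2, a nontrivial self-dual irreducible module has an invariant nondegenerate alternating form. A tensor product of two such modules has an invariant quadratic form: the unique one that polarizes to the product form and vanishes on pure tensors [KL, §4.4]. By Schur's lemma the product form would be a multiple of $B$, contrary to Step 4. Hence exactly one $\lambda_i$ is nonzero. Call it $\lambda$.

Since $V$ is defined over $\mathbb F_q$, we have $\overline V\cong\overline V^{(q)}$. This twist shifts the position of the nontrivial factor by $f$ modulo $h$. So $h\mid f$, and $h\le2$.

As $|H|$ is large, $H$ is therefore classical of large rank $l$. We regard type $B_l$ as type $C_l$. Now $|\mathrm{Out}(H)|$ is bounded, so $x\in H$. Thus $r$ divides $2^{hi}\pm1$ for some $i\le l+1$, which gives $d\le4(l+1)$. Consequently
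$$\dim L(\lambda)=2m\le2d^2\le32(l+1)^2<l^3/8 .$$

By Lübeck [Lü, Theorem 5.1], for $l>11$ the nontrivial self-dual 2-restricted irreducible modules this small have the following highest weights, in Bourbaki's labelling:

* $\omega_1+\omega_l$ in type $A_l$;
* $\omega_1$ or $\omega_2$ in types $C_l$ and $D_l$.

The modules with highest weight $\omega_1+\omega_l$ or $\omega_2$ have 0 as a weight. Every semisimple element then has a nonzero fixed vector, whereas $x$ is free. The natural module in type $D_l$ has an invariant quadratic form. The natural module in type $C_l$ makes $H$ either $S$ or a subfield subgroup. Each case is a contradiction, so $G=S$. ∎

## 6. The exceptional family

Let $S=\mathrm{Sp}_{2m}(2)$. We use the standard fact that $Q_v$ has the same type as $Q$ exactly when $Q(v)=0$.

**Proposition 6.1.** *For all large $m$, the group $S$ is invariably generated by an element of prime order and an element of order $4$. It is also invariably generated by three elements of prime order.*

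*Proof.* Let $x$ have order $r_{2m}$. By Theorem 2.1, a proper subgroup containing $x$ fixes a quadratic form of minus type or normalizes a field $K$ of prime degree $b$.

A sum of blocks of order $r_m$ has sign plus by (2), and a transvection normalizes no such $K$. Together with $x$, these two elements prove the second claim.

For the first, write $V=U\oplus U^*$, with the plus-type form $Q(v+\phi)=\phi(v)$. Let $y\in\mathrm{GL}(U)\le S$ be unipotent, with Jordan blocks on $U$ of sizes
$$(3,2,\dots,2)\ \text{ for } m \text{ odd},\qquad(4,3,3,2,\dots,2)\ \text{ for } m\text{ even}.$$
Then $y$ has order 4, and on $V$ each block multiplicity is doubled.

There is no block of size 1, so $C_U(y)\subseteq[U,y]$. The latter space is annihilated by $C_{U^*}(y)$. Hence $Q$ vanishes on $C_V(y)$, and $y$ fixes only forms of plus type.

Suppose that $y$ and a conjugate of $x$ both normalize $K$. That conjugate centralizes $K$, since its order is a prime larger than $b$. If $y$ does not centralize $K$, then $b=2$ and $y$ acts on $V/C_V(y^2)$ as a semilinear involution. By Lemma 2.2(a), all its Jordan blocks there have size 2. But a block of size 3 on $V$ gives a block of size 1 on this quotient. So $y$ centralizes $K$.

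As in Lemma 4.1, we must be in the bilinear case, with $b\mid m$. All Jordan multiplicities of $y$ are divisible by $b$, and one of them equals 2. Hence $b=2$, $m$ is even, and over $K$ there is exactly one block of size 4.

The form $B'((1+y)^3v,w)$ is therefore symmetric of rank 1, so it is not alternating. After scaling $v$ by an element of $K$, we obtain $B((1+y)^3v,v)\ne0$. On the other hand,
$$B((1+y)^3v,v)=B((1+y+y^2+y^3)v,v)=B(y^2v,v).$$
For $v=w+\phi$ with $w\in U$ and $\phi\in U^*$, the last expression is $\phi(y^2w)+\phi(y^{-2}w)=0$. This is a contradiction. ∎

For completeness we include the negative result, with essentially the proof of [GSW3].

**Proposition 6.2** ([GSW3]). *If $m\in\mathcal E$ and $m\ge3$, then $S$ is not invariably generated by two elements of prime order.*

*Proof.* Write $m=ct^k$ with $t$ prime, $k\ge1$, $c\mid6$ and $t\nmid c$, taking $t=3$ if $m=6$. Every element of $S$ fixes a quadratic form [Dy]. So an element fixing forms of both types lies in no invariably generating pair. It suffices to show that every other element $g$ of prime order is conjugate into $F=\mathrm{Sp}_{2m/t}(2^t)$. For such a $g$, any $g$-invariant form $Q$ vanishes on $C_V(g)$.

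Suppose $g$ has odd order $r$. Then $C_V(g)$ is nondegenerate, so it is zero. Semisimple classes are determined by characteristic polynomials, so $g$ is a sum of blocks and $\delta=\delta(r)$ divides $m$.

If $t\mid\delta$, then $g\in\mathrm{SL}_2(2^\delta)^{m/\delta}\le F$ up to conjugacy. Otherwise $\delta\mid6$, so $r\in\{3,5,7,13\}$ and $r=2\delta+1$. There is then just one class of free elements of order $r$, and it meets $\mathrm{SL}_2(2^m)\le F$.

Suppose $g$ is an involution. Then $C_V(g)$ is totally singular of dimension $m$, and $B(v,gv)=Q(v+gv)=0$ for all $v$. In a suitable symplectic basis, $g=\left(\begin{smallmatrix}I&A\\0&I\end{smallmatrix}\right)$ with $A$ invertible and alternating. So $m$ is even, and these involutions form one class. Since $m/t$ is then even, the same construction over $\mathbb F_{2^t}$ gives a member of this class in $F$. ∎

## 7. Groups of exceptional Lie type

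Let $x,y$ be any elements of orders $r_e,r_{e'}$, as in this table.

| $S$ | ${}^2B_2$ | ${}^2G_2$ | ${}^2F_4$ | ${}^3D_4$ | $G_2$ | $F_4$ | $E_6$ | ${}^2E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $e$ | 4 | 6 | 12 | 12 | 6 | 12 | 9 | 18 | 18 | 30 |
| $e'$ | 1 | 1 | 1 | 3 | 3 | 8 | 8 | 8 | 7 | 24 |

We show that no maximal subgroup $M$ has order divisible by $r_er_{e'}$.

For the first four families the maximal subgroups are known [Su, Kl2, Ma, Kl1]. Those of order divisible by $r_e$ are torus normalizers of order dividing $12\Phi_e(q)$. This number is prime to $r_{e'}$.

For the other six families, let $\mathbf G$ be the ambient adjoint group over $\mathbb F_q$, of rank $R$. We use the following consequence of the Liebeck–Seitz reduction theorem [LiS, Theorem 8]. The group $M$ has a subgroup of absolutely bounded index contained in one of:

1. a group with the same root system over a proper subfield, possibly twisted;
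2. ${}^2G_2(q)<G_2(q)$ or ${}^2F_4(q)<F_4(q)$;
3. $\mathbf X(\mathbb F_q)$, for a proper closed connected $\mathbb F_q$-subgroup $\mathbf X$ of $\mathbf G$, possibly trivial.

Since $r_e$ and $r_{e'}$ are large, both would divide the order of this group.

In case 1, with subfield of index $k\ge2$, the order polynomial would contain $\Phi_{ke}$ and $\Phi_{ke'}$. For $G_2,F_4,E_7,E_8$, the number $e$ is already the largest index that occurs. For $E_6$ and ${}^2E_6$, no index $8k$ with $k\ge2$ occurs. In case 2, the order is prime to $r_{e'}$.

In case 3, $|\mathbf X(\mathbb F_q)|$ is a power of $q$ times $|\mathbf Z(\mathbb F_q)|\prod_i|\mathbf Y_i(\mathbb F_{q^{k_i}})|$. Here $\mathbf Z$ is a torus, $\mathbf Y_i$ is absolutely simple of rank $l_i$, and
$$\dim\mathbf Z+\sum_i k_il_i\le R.$$
If $r_e$ divides the torus factor, then $\Phi_e$ divides its order polynomial, which has degree $\dim\mathbf Z$. If $r_e$ divides the $i$th simple factor, then $l_i\ge\varphi(e/\gcd(e,k_i))$, so $k_il_i\ge\varphi(e)$. The same holds for $e'$.

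In all six families $\varphi(e)+\varphi(e')>R$. So both primes divide a single factor $|\mathbf Y(\mathbb F_{q^k})|$, and
$$k\cdot\max\Big\{\varphi\Big(\frac e{\gcd(e,k)}\Big),\ \varphi\Big(\frac{e'}{\gcd(e',k)}\Big)\Big\}\le R .$$
For $k\ge2$ this holds only when $S=F_4(q)$ and $k=2$. Then $\mathbf Y$ has rank 2, and its order polynomial contains both $\Phi_6$ and $\Phi_4$. No such group exists.

So $k=1$. Among groups of rank at most $R$ and dimension less than $\dim\mathbf G$, the order polynomial contains $\Phi_e$ only in these cases:

* $\mathbf Y={}^2A_2$, for $S=G_2(q)$;
* $\mathbf Y={}^3D_4$, for $S=F_4(q)$;
* $\mathbf Y={}^2E_6$, for $S=E_7(q)$.

These polynomials lack $\Phi_3$, $\Phi_8$ and $\Phi_7$ respectively. Hence $\langle x,y\rangle=S$.

### Proof of Theorems A and B

Section 3, Propositions 4.2 and 5.1, and the present section cover every large $S$ other than $\mathrm{Sp}_{2m}(2)$ with $m\in\mathcal E$. Propositions 6.1 and 6.2 handle those groups.

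It remains to check the assertion about automorphisms. For $\mathrm{PSL}_2(q)$ and the exceptional types we used only the orders of $x$ and $y$. The group $\mathrm{Sp}_{2m}(2)$ has no outer automorphisms for $m\ge3$. In every other case $x$ lies in a cyclic Sylow subgroup. So $\langle x^{\alpha\beta^{-1}}\rangle$ is conjugate to $\langle x\rangle$, and $\langle x^\alpha,y^\beta\rangle=\langle x^{\alpha\beta^{-1}},y\rangle^\beta=S$. ∎

## 8. Proof of Theorem C

Suppose that $x,y$ have prime orders $p,r$ and invariably generate $A_n$. Then they cannot both have an invariant set of the same size $k$ with $0<k<n$. Taking $k=1$, we may assume that $x$ has no fixed point. So $p\mid n$, $n\ge2p$, and $x$ has invariant sets of every size divisible by $p$.

Let $y$ have $m$ cycles of length $r$ and $j$ fixed points. If $j=0$, then $k=\mathrm{lcm}(p,r)$ forces $n=pr=6$. This is impossible, since $A_6$ has no fixed-point-free involution. So $j\ge1$. The sizes $k=p$ and $k=pr$ now show that $j<p$ and $m<p$.

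If a prime $t$ divides $m$, then $t<p$, so $t\mid n$ and $t\mid j$. Both elements then have an invariant set of size $n/t$. Hence $m=1$.

If a prime $t$ divides $j$, then $t\mid n$, so $t=r$. This gives $n=r+j<2p$, a contradiction. Hence $j=1$ and $n=r+1$.

Now $\mathrm{PSL}_2(r)$, acting on the projective line, is a proper subgroup of $A_n$. It contains a Sylow $r$-subgroup of $A_n$. It also contains a fixed-point-free element of order $p$. For $p=2$ this uses $4\mid n$, which holds because $x$ is even. Such elements form a single $A_n$-class, so $x,y$ do not invariably generate.

For the count, put $h=\lfloor\log X/(2\log\log X)\rfloor$. For large $X$ the first $h$ primes are at most $\log X$. There are $\binom{2h}{h}$ products of at most $2h$ of these primes in which each occurs at least once. All are at most $X$, and $\binom{2h}{h}=2^{(1-o(1))\log X/\log\log X}$. ∎
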